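\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tX}{{\widetilde X}}
\newcommand{\tY}{{\widetilde Y}}
\newcommand{\tZ}{{\widetilde Z}}
\newcommand{\T}{\Theta}
\newcommand{\eq}{\coloneqq}
\newcommand{\pr}{{\mathrm{pr}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
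\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\newlist{anumerate}{enumerate}{1}
\setlist[anumerate]{label=(\alph*)}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{theoremi}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[A rank two bundle and the primal cohomology]{A rank two bundle and the
even primal cohomology of an abelian fivefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conder, Dewey and Izadi showed that $27$ surfaces account for the Hodge classes
in the middle cohomology of the theta divisor of a very general abelian
fivefold, and that their differences span the lattice $E_6(2)$. We give a short
proof. Each surface is the zero locus of a section of a rank two bundle, and one
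application of Grothendieck-Riemann-Roch to this bundle replaces the
degeneration in the original argument.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(A,\T)$ be a complex principally polarized abelian variety (ppav) of
dimension $g$, where $\T$ is symmetric and smooth, and write
$i:\T\hookrightarrow A$ for the inclusion. The part of the cohomology of $\T$
which cannot be read off from $A$ is the \emph{primal cohomology}
\[
  \bK\eq\Ker\left(i_*:H^{g-1}(\T,\bZ)\to H^{g+1}(A,\bZ)\right).
\]
Its level is smaller than its weight, so the general Hodge conjecture makes a
prediction about it. This prediction was verified for general $A$ by Izadi and
van Straten \cite{IvS} when $g=4$, and by Izadi, Tam\'as and Wang \cite{ITW}
when $g=5$.

From now on $g=5$. Denote by $\bK^+$ and $\bK^-$ the subgroups of $\bK$ on which
the involution $-1$ of $\T$ acts as $+1$ and $-1$. Izadi and Wang \cite{IW}
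found that $\bK^+$ has rank $6$ and is of type $(2,2)$, and that $\bK^-$ is a
simple Hodge structure of rank $72$ for very general $A$. Conder, Dewey and
Izadi then represented $\bK_\bQ^+$ by Prym-Brill-Noether surfaces, one for each
of the $27$ ways of writing $A$ as a Prym variety. The purpose of this note is
to give a simpler proof of their result.

\begin{theoremi}[{\cite[Theorem~1]{CDI}}]\label{main}
Let $(A,\T)$ be a general ppav of dimension $5$, and let $S\subset\bP^3$ be any
smooth cubic surface.
\begin{anumerate}
\item The divisor $\T$ contains smooth surfaces $V_1,\dots,V_{27}$ such that the
  span of the $[V_j]$ in $H^4(\T,\bQ)$ is $\bQ[\T]^2+\bK_\bQ^+$. For very
  general $A$, this span is exactly the space of Hodge classes.
\item The differences $[V_j]-[V_k]$ generate a sublattice of $\bK^+$ isometric
  to $H^2_\pr(S,\bZ)(-2)$.
\item The lines $\ell_1,\dots,\ell_{27}$ of $S$ can be numbered so that the
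  isometry takes $[V_j]-[V_k]$ to $[\ell_j]-[\ell_k]$ for all $j$ and $k$.
\end{anumerate}
\end{theoremi}

We use the same surfaces as \cite{CDI}, and we follow that paper in deducing the
theorem from two facts: $[V_j]^2=16$, and $[V_j]+[V_k]+[V_l]=[\T]^2$ whenever
the three corresponding lines are coplanar. The first fact is the main
difficulty in \cite{CDI}. Its proof, which occupies Sections 3--7 and part of
the appendix, degenerates $A$ along a pencil of curves on an Enriques surface,
identifies the limit of $V_j$ by its Hilbert polynomial, and intersects cycles
on the singular limit of $\T$.

Our observation is that this number is forced by Riemann-Roch. In a Prym model,
the points of $\T$ are line bundles with exactly two independent sections. The
duals of these spaces of sections form a rank two bundle $\cE$ on $\T$, with
\[
  c_2(\cE)=[V_j]\qquad\text{and}\qquad \ch(i_*\cE)=2[\T].
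\]
The vanishing of $\ch_3(i_*\cE)$ says that $[V_j]-\frac13[\T]^2$ is primal, and
the vanishing of $\ch_5(i_*\cE)$ then says that $[V_j]^2=16$.

The sheaf $i_*\cE$ is not new. It is a Fourier-Mukai transform studied by
Naranjo \cite{Naranjo}, and Lahoz and Naranjo \cite[\S2]{LN} relate it to the
Brill-Noether locus in question. Its local structure is the simplest case of
Mumford's Pfaffian description of $\T$ \cite[\S6]{Mumford}, and it is analogous
to the rank two bundle on a Pfaffian hypersurface \cite{Beauville}. The class of
$V_j$ in $A$, which we recover along the way, is known from \cite{DP}.

For the second fact we use, as in \cite[Corollary~1.4]{CDI}, an intersection of
three translates of $\T$ that goes back to \cite{BD} and \cite{Izadi}. However,
we do not need its known decomposition into special subvarieties, nor their
comparison with Brill-Noether loci. The three surfaces visibly lie in the
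intersection, and their degrees leave no room for anything else.

Section~\ref{secPrym} defines the surfaces and states the results that we quote.
No result of \cite{CDI} is among them. Section~\ref{secBundle} constructs $\cE$
and computes the self-intersection numbers, and Section~\ref{secTriples} treats
coplanar triples. Theorem~\ref{main} is deduced in Section~\ref{secProof}.

\section*{Notation}

We work over $\bC$. We write $\theta$ both for $[\T]\in H^2(A,\bZ)$ and for its
restriction to $\T$. Intersection numbers are taken on $\T$, so
$\theta^4=5!=120$. The group $H^4(\T,\bZ)$ is torsion-free, since
$H_3(\T,\bZ)\cong H_3(A,\bZ)$, and we view it inside $H^4(\T,\bQ)$.

Every double cover $\pi:\tX\to X$ is connected and \'etale, with $X$ smooth and
non-hyperelliptic of genus $6$. Its involution is $\sigma$, and $p'\eq\sigma(p)$.
Translations in $\Pic(\tX)$ are written additively. The suffix $(n)$ on a
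lattice scales its bilinear form by $n$.

\section{Prym varieties and the tetragonal construction}\label{secPrym}

\subsection{Prym varieties}\label{prym}
We recall the following from \cite{Mumford} (see also \cite[Chapter~12]{BL}).
The Prym variety
\[
  \cP_0(X)\eq\Img(1-\sigma^*)\subset\Pic^0(\tX)
\]
is the identity component of $\Ker(1+\sigma^*)$, and
$\Ker(1-\sigma^*)=\Img(1+\sigma^*)$ on $\Pic^0(\tX)$. The tangent space of
$\cP_0(X)$ is the anti-invariant part $H^1(\cO_\tX)^-$, which is
$5$-dimensional and dual to $H^0(\omega_\tX)^-$.

The line bundles $L$ on $\tX$ with $\Nm(L)\cong\omega_X$ form two cosets
$\cP^+(X)$ and $\cP^-(X)$ of $\cP_0(X)$, on which $h^0(L)$ is even and odd
respectively. They satisfy $L\otimes\sigma^*L=\pi^*\Nm(L)\cong\omega_\tX$. The
two cosets are exchanged by adding $\iota(p)\eq\cO_\tX(p-p')$, for any
$p\in\tX$. The map $\iota$ is injective because $\tX$ is not hyperelliptic.
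Riemann's theta divisor in $\Pic^{10}(\tX)$ cuts out $2\T_X$ on $\cP^+(X)$,
where $\T_X$ defines the principal polarization of $\cP_0(X)$.

We call the cover (or just $X$) a \emph{Prym-curve} for $A$ if there is an
isomorphism of ppavs $\cP_0(X)\cong A$. Such an isomorphism determines a unique
isomorphism of torsors $\cP^+(X)\cong A$ taking $\T_X$ to $\T$, which we treat
as an identification. The involution $L\mapsto\sigma^*L$ preserves $\T_X$, so it
becomes $-1$.

\subsection{The surfaces}
For $p\in\tX$, put
\[
  W_p\eq\{L\in\cP^+(X)\mid h^0(L(-p))\ge2\}\subset\T.
\]
Since $h^0$ is odd on $\cP^-(X)$, we have
\begin{equation}\label{V2}
\begin{split}
  W_p-\iota(p)&=\{M\in\cP^-(X)\mid h^0(M(-p'))\ge2\}\\
  &=\{M\in\cP^-(X)\mid h^0(M)\ge3\}.
\end{split}
\end{equation}
This is the Brill-Noether locus $V^2$ of Welters \cite{Welters}. It does not
depend on $p$, so
\begin{equation}\label{translate}
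  W_q=W_p+\iota(q)-\iota(p)\qquad\text{for all }p,q\in\tX.
\end{equation}

\subsection{The tetragonal construction}\label{tetragonal}
Let $\tX\to X$ be general, and fix a $g^1_4$ on $X$. The effective divisors $D$
on $\tX$ with $\pi_*D\in g^1_4$ form two disjoint smooth connected curves $\tY$
and $\tZ$. Replacing one point of $D$ by its conjugate moves $D$ from one curve
to the other. Conjugating all four points defines double covers $\tY\to Y$ and
$\tZ\to Z$, whose Prym varieties are isomorphic to that of $X$. One calls
$(X,Y,Z)$ a \emph{tetragonal triple}, and this notion is symmetric in the three
covers \cite[\S2.5]{Donagi}.

\subsection{General abelian fivefolds}\label{inputs}
We use the following published results.
\begin{enumerate}[label=(\Roman*)]
\item\label{donagi}
  A general $A$ has exactly $27$ Prym-curves \cite{DS}. They are in bijection
  with the lines on a smooth cubic surface, in such a way that tetragonal
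  triples correspond to triples of coplanar lines \cite[Theorem~4.2]{Donagi}.
\item\label{petri}
  For general $A$, the divisor $\T$ is smooth \cite{AM} and
  $\Aut(A,\T)=\{\pm1\}$. As the Prym map $\cR_6\to\cA_5$ is generically finite,
  each Prym-curve $X$ is general in moduli. By the Gieseker-Petri theorem
  \cite{Gieseker} and the base-point-free pencil trick, this gives
  $H^0(\omega_X\otimes f^*\cO_{\bP^1}(-2))=0$ for every nonconstant
  $f:X\to\bP^1$.
\item\label{mattuck}
  For very general $A$, the ring of Hodge classes of $A$ is generated by
  $\theta$ \cite[\S17.4]{BL}. In particular $\NS(A)=\bZ\theta$ and $A$ is
  simple.
\item\label{iw}
  If $\T$ is smooth, then $\dim\bK_\bQ^+=6$ and $\dim\bK_\bQ^-=72$. For very
  general $A$, the Hodge structure $\bK_\bQ^-$ is simple \cite{IW}.
\end{enumerate}
The simplicity in \ref{iw} is needed only for the last sentence of
Theorem~\ref{main}(a), which is also how it is used in \cite{CDI}.

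We will need the formula for Donagi's isomorphism of Prym varieties
\cite[Theorem~2.16]{Donagi}. It is standard, and we include the verification for
convenience.

\begin{lemma}\label{iso}
Let $(X,Y,Z)$ be a tetragonal triple for a very general $A$, and write $D_y$ for
the divisor on $\tX$ given by $y\in\tY$. There is an isomorphism of ppavs
$\varphi:\cP_0(Y)\to\cP_0(X)$ such that
\[
  \varphi(\iota(y_2)-\iota(y_1))=\cO_\tX(D_{y_2}-D_{y_1})
  \qquad\text{for all }y_1,y_2\in\tY.
\]
The same holds for $Z$.
\end{lemma}

\begin{proof}
The correspondence $y\mapsto D_y$ and its transpose
$p\mapsto\sum_{D_y\ge p}y$ induce homomorphisms
$\Phi:\Pic^0(\tY)\to\Pic^0(\tX)$ and $\Psi:\Pic^0(\tX)\to\Pic^0(\tY)$ commuting
with $\sigma^*$. Each correspondence sends a conjugate pair of points to a whole
fiber over $g^1_4\cong\bP^1$, so $\Phi$ and $\Psi$ kill $\Img(1+\sigma^*)$.
Hence $\Phi=\varphi\circ(1-\sigma^*)$ and $\Psi=\psi\circ(1-\sigma^*)$ for
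homomorphisms $\varphi$ and $\psi$ between the Prym varieties, and $\varphi$
satisfies the stated formula.

If $p+q+r+s\in\tY$ is general, the four divisors in $\tY$ containing $p$ add up
to
\[
  2(p-p')+2(p+p'+q+q'+r+r'+s+s'),
\]
and the class of the second summand is constant. Thus $\Phi\Psi=2(1-\sigma^*)$.
Since $1-\sigma^*$ acts as $2$ on $\cP_0(Y)$, this means $\varphi\psi=\id$. The
dimensions agree, so $\varphi$ is an isomorphism. It respects the polarizations
because $\NS(A)=\bZ\theta$.
\end{proof}

\section{A rank two bundle on the theta divisor}\label{secBundle}

In this section $A$ is general, $X$ is one of its Prym-curves, and $A=\cP^+(X)$.

\subsection{The bundle}
Take a Poincar\'e bundle on $\tX\times\Pic^{10}(\tX)$ which is trivial on one
slice $\{p_0\}\times\Pic^{10}(\tX)$, and let $\cL$ be its restriction to
$\tX\times A$. Each $\cL_p\eq\cL|_{\{p\}\times A}$ is then topologically
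trivial. Let $\rho:\tX\times A\to A$ be the projection, fix a reduced effective
divisor $B$ of degree $n\ge11$ on $\tX$, and consider the restriction map
\[
  u:\cF\eq\rho_*\cL(B)\longrightarrow\cG\eq\rho_*\left(\cL(B)|_{B\times A}\right).
\]
This is the usual map of rank $n$ bundles from Brill-Noether theory
\cite[IV \S3, VIII \S2]{ACGH}. Its kernel computes $\rho_*\cL$ after any base
change. On $\Pic^{10}(\tX)$, its determinant defines Riemann's theta divisor
$\widetilde\T$, and its source and target have Chern characters
$n-[\widetilde\T]$ and $n$. Therefore, on $A$,
\begin{equation}\label{picard}
  \operatorname{div}(\det u)=2\T,\qquad \ch(\cF)=n-2\theta,\qquad \ch(\cG)=n.
\end{equation}

\begin{lemma}\label{bundle}
Every $L\in\T$ has $h^0(L)=2$, and there is an exact sequence
\[
  0\longrightarrow\cG^\vee\xrightarrow{\ u^\vee\ }\cF^\vee\longrightarrow
  i_*\cE\longrightarrow0,
\]
where $\cE\eq\Ker(u|_\T)^\vee$ is a rank two bundle on $\T$ with fibers
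$H^0(L)^\vee$. In particular $\ch(i_*\cE)=2\theta$.
\end{lemma}

\begin{proof}
Let $L\in\T$, so that $k\eq h^0(L)$ is even and positive, and let $t$ be a local
equation for $\T$ at $L$. In suitable frames near $L$ we have
$u=\id_{n-k}\oplus u_1$, where $u_1$ is a $k\times k$ matrix vanishing at $L$.
So $\det u_1$ vanishes to order at least $k$ at $L$. By \eqref{picard} it is a
unit times $t^2$, which vanishes to order exactly $2$ because $\T$ is smooth.
Hence $k=2$.

As this holds at every point of $\T$, the matrix $u_1$ vanishes along $\T$. Thus
$u_1=tu_2$, and $\det u_2$ is a unit. After another change of frame
$u=\diag(1,\dots,1,t,t)$, which gives the exact sequence. Finally,
$\ch(\cF^\vee)-\ch(\cG^\vee)=2\theta$ by \eqref{picard}.
\end{proof}

\subsection{Chern classes}
Put $w_X\eq c_2(\cE)$ and $\gamma_X\eq w_X-\frac13\theta^2$.

\begin{proposition}\label{chern}
The class $\gamma_X$ lies in $\bK_\bQ$, and $\gamma_X^2=\frac83$. Consequently
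\[
  w_X\cdot\theta^2=40\qquad\text{and}\qquad w_X^2=16.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{bundle} and Grothendieck-Riemann-Roch for $i$,
\[
  i_*\tau=2\theta,\qquad\text{where }\
  \tau\eq\ch(\cE)\,\frac{1-e^{-\theta}}{\theta}\in H^*(\T,\bQ).
\]
So $i_*$ kills every component of $\tau$ of positive degree.

The component in $H^2$ is $c_1(\cE)-\theta$. By the weak and hard Lefschetz
theorems $i_*$ is injective on $H^2(\T,\bQ)$, so $c_1(\cE)=\theta$. We may
therefore write the Chern roots of $\cE$ as $\frac\theta2\pm x$, where
$x^2=\frac14\theta^2-w_X=-\gamma_X-\frac1{12}\theta^2$. Then
\begin{align*}
  \tau=2\cosh(x)\,\frac{\sinh(\theta/2)}{\theta/2}
  &=2\left(1+\frac{x^2}{2}+\frac{x^4}{24}\right)
     \left(1+\frac{\theta^2}{24}+\frac{\theta^4}{1920}\right)\\
  &=2-\gamma_X+\frac1{12}\left(\gamma_X^2-\frac{\gamma_X\theta^2}{3}
     -\frac{\theta^4}{45}\right).
\end{align*}
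The component in $H^4$ gives $i_*\gamma_X=0$, and hence
$\gamma_X\cdot\theta^2=0$ by the projection formula. The component in $H^8$ now
gives $\gamma_X^2=\frac{120}{45}=\frac83$. It follows that
$w_X\cdot\theta^2=\frac{120}3=40$ and $w_X^2=\frac83+\frac{120}9=16$.
\end{proof}

\subsection{The surfaces as zero loci}
The smoothness in the next statement is a case of
\cite[Theorem~1.11]{Welters}. We need it for a specific scheme structure, so we
give the direct argument, which is that of \cite[\S6]{Mumford} and
\cite[Lemma~3.1]{Horing}.

\begin{proposition}\label{zero}
For every $p\in\tX$, the locus $W_p$ is a smooth surface with class $w_X$ in
$H^4(\T,\bZ)$.
\end{proposition}

\begin{proof}
Evaluation at $p$ is a map $\cE^\vee\to\cL_p|_\T$, that is, a section of
$\cE\otimes\cL_p$. Since $h^0=2$ on $\T$, its zero scheme $W$ has support $W_p$.
It suffices to show that $\dim T_LW\le2$ for all $L\in W$. Indeed, the section
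is then transverse to zero, so $W$ is smooth of pure dimension $2$ with class
$c_2(\cE\otimes\cL_p)=w_X$, and it is nonempty because $w_X\ne0$.

Put $M\eq L(p'-p)$. By \eqref{V2}, we can extend a basis $s_1,s_2$ of
$H^0(L(-p))\subset H^0(M)$ to three independent sections $s_1,s_2,s_3$ of $M$.
On $\omega_\tX\cong M\otimes\sigma^*M$ the involution exchanges the two factors,
so we have a map
\[
  \mu:{\textstyle\bigwedge^2}\langle s_1,s_2,s_3\rangle\to H^0(\omega_\tX)^-,
  \qquad a\wedge b\mapsto a\,\sigma^*b-b\,\sigma^*a.
\]
Let $v\in T_LW\subset H^1(\cO_\tX)^-$. By the definition of $W$, the sections of
$L$ extend to the first order deformation of $L$ given by $v$, and the
extensions vanish along $p$. Hence $s_1$ and $s_2$ extend to the corresponding
deformation of $M$, which means that $v\cup s_1=v\cup s_2=0$ in $H^1(M)$. So $v$
annihilates the forms $s_j\,\sigma^*s_k$ with $j<k$. Being anti-invariant, it
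also annihilates their conjugates, and therefore the image of $\mu$. If $\mu$ is
injective, we conclude that $\dim T_LW\le5-3=2$.

In the second exterior power of a $3$-dimensional space, every nonzero element
has the form $a\wedge b$ with $a$ and $b$ independent. Suppose that
$\mu(a\wedge b)=0$. Then $a/b$ is $\sigma$-invariant, so it descends to a
nonconstant map $f:X\to\bP^1$. We get $M\cong(\pi^*f^*\cO_{\bP^1}(1))(R)$, where
$R\ge0$ is the divisor of common zeros of $a$ and $b$. Taking norms gives
$\omega_X\otimes f^*\cO_{\bP^1}(-2)\cong\cO_X(\pi_*R)$, which contradicts
\ref{petri}.
\end{proof}

The involution $-1$ takes $W_p$ to $W_{p'}$, so it fixes $w_X$. Therefore
\begin{equation}\label{even}
  \gamma_X\in\bK_\bQ^+ .
\end{equation}
Since $\Aut(A,\T)=\{\pm1\}$, it also follows that $w_X$ is independent of the
chosen isomorphism $\cP_0(X)\cong A$.

\begin{remark}
The surfaces $W_p$ are connected, although we will not use this. Indeed $\cE$ is
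a quotient of the ample bundle $\cF^\vee|_\T$ \cite[VII \S2]{ACGH}, and a
section of an ample rank two bundle on a smooth projective fourfold has
connected zero locus \cite[Theorem~7.1.1]{Lazarsfeld}.
\end{remark}

\section{Tetragonal triples}\label{secTriples}

\begin{proposition}\label{triple}
If $(X,Y,Z)$ is a tetragonal triple of Prym-curves for a general $A$, then
$w_X+w_Y+w_Z=\theta^2$.
\end{proposition}

\begin{proof}
Over a small ball around a general point of $\cA_5$, the three covers and their
bundles $\cE$ vary holomorphically, so the class $w_X+w_Y+w_Z-\theta^2$ is
locally constant. We may therefore assume that $A$ is very general.

Take $A=\cP_0(X)$, and identify $\cP_0(Y)$ and $\cP_0(Z)$ with $A$ by
Lemma~\ref{iso}. A divisor $D$ on $\tX$ which is a point of $\tY$ (resp.\ $\tZ$)
then gives a surface $W_D\subset\T$ of class $w_Y$ (resp.\ $w_Z$). For $D_1$ and
$D_2$ on the same curve, \eqref{translate} reads
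\begin{equation}\label{translate2}
  W_{D_2}=W_{D_1}+\cO_\tX(D_2-D_1).
\end{equation}
Choose $p+q+r+s\in\tY$ over a general divisor of the $g^1_4$, so that
$p+q+r+s'\in\tZ$. Set $\alpha\eq\iota(p)+\iota(q)$ and
$\beta\eq\iota(p)+\iota(r)$. We will compare the surfaces
\[
  S_X\eq W_p,\qquad S_Y\eq W_{p+q+r+s},\qquad S_Z\eq W_{p+q+r+s'}
\]
with the scheme $\Sigma\eq\T\cap(\T+\alpha)\cap(\T+\beta)$.

\smallskip
\emph{The three surfaces lie in $\Sigma$.}
By \eqref{translate} and \eqref{translate2}, their translates by $-\alpha$ are
$W_{q'}$, $W_{p'+q'+r+s}$ and $W_{p'+q'+r+s'}$, all of which lie in $\T$. For
$\beta$, exchange $q$ and $r$.

\smallskip
\emph{The scheme $\Sigma$ is a surface of class $\theta^2$ in $\T$.}
The points $0$, $\alpha$ and $\beta$ are distinct, as $\iota$ is injective. By
the Lefschetz theorem $\Pic(A)\cong\Pic(\T)$, so the divisors cut on $\T$ by
$\T+\alpha$ and $\T+\beta$ are not linearly equivalent. Both are prime, because
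their class generates $\NS(\T)=\bZ\theta$. Hence they meet properly.

\smallskip
\emph{No two of the three surfaces share a component.}
Inside $\Pic(\tX)$, they are the translates of three fixed surfaces by
$\iota(p)$, $\cO_\tX(p+q+r+s)$ and $\cO_\tX(p+q+r+s')$. The differences of these
line bundles are, up to sign,
\[
  \cO_\tX(p'+q+r+s),\qquad \cO_\tX(p'+q+r+s'),\qquad \iota(s).
\]
Each difference determines the chosen divisor of the $g^1_4$, since $\tZ$, $\tY$
and $\tX$ inject into $\Pic(\tX)$ by Lemma~\ref{iso} and the injectivity of
$\iota$. On the other hand $A$ is simple, so an irreducible surface in $A$ has
finite stabilizer. Two fixed surfaces thus acquire a common component under only
finitely many relative translations. This rules out only finitely many divisors
of the $g^1_4$.

\smallskip
It follows that $[\Sigma]-[S_X]-[S_Y]-[S_Z]$ is an effective $2$-cycle. By
Proposition~\ref{chern}, its degree with respect to the ample class $\theta$ is
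$120-3\cdot40=0$, so it is zero.
\end{proof}

\section{Proof of the main theorem}\label{secProof}

Let $A$ be general. Number its Prym-curves $X_1,\dots,X_{27}$ and the lines
$\ell_1,\dots,\ell_{27}$ of $S$ according to \ref{donagi}. Let $V_j\subset\T$ be
any one of the surfaces $W_p$ attached to $X_j$, and put
$\gamma_j\eq[V_j]-\frac13\theta^2$.

\subsection{27 lines}\label{lines}
We recall some classical facts \cite[V.4]{Hartshorne}. Let $h$ be the hyperplane
class of $S$. Each line has $\ell_j^2=-1$ and $\ell_j\cdot h=1$. Two lines which
meet belong to a unique coplanar triple, whose sum has class $h$. The symmetry
group of the incidence relation is transitive on ordered pairs of skew lines.

Write $S$ as the blowup of $\bP^2$ at six points. Let $E_a$ be the exceptional
curves, and let $F_{ab}$ be the strict transforms of the lines through two of
the points. Then $F_{ab}$ is skew to $E_c$ for $c\notin\{a,b\}$, and it meets
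$F_{cd}$ when $a,b,c,d$ are distinct. The lattice $H^2_\pr(S,\bZ)=h^\perp$ is
nondegenerate of rank $6$. It is generated by differences of lines, namely by
$F_{12}-E_3$ and the $E_a-E_{a+1}$.

\begin{proposition}\label{numbers}
For all $j$ and $k$ we have $[V_j]\cdot[V_k]=14-2\,\ell_j\cdot\ell_k$.
\end{proposition}

\begin{proof}
Consider the symmetric function
$\epsilon(j,k)\eq[V_j]\cdot[V_k]+2\,\ell_j\cdot\ell_k-14$. By
Propositions~\ref{chern} and~\ref{zero}, $\epsilon(j,j)=0$. If
$\ell_k,\ell_l,\ell_m$ is a coplanar triple, Proposition~\ref{triple} gives, for
every $j$,
\begin{equation}\label{sum}
  \epsilon(j,k)+\epsilon(j,l)+\epsilon(j,m)=40+2-42=0.
\end{equation}
Taking $j=k,l,m$ in turn, we see that any two of $\epsilon(k,l)$,
$\epsilon(l,m)$ and $\epsilon(m,k)$ have sum zero. So $\epsilon$ vanishes on
pairs of lines which meet.

Now suppose that $\ell_k$ and $\ell_l$ meet, and that both are skew to $\ell_j$.
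The third line of their triple meets $\ell_j$, because $\ell_j\cdot h=1$. Hence
\eqref{sum} reduces to $\epsilon(j,l)=-\epsilon(j,k)$. By symmetry, any line
$\ell_k$ skew to $\ell_j$ belongs to a pentagon of lines skew to $\ell_j$, each
meeting the next: for $(\ell_j,\ell_k)=(E_6,F_{12})$, take
\[
  F_{12},\quad F_{34},\quad F_{15},\quad F_{23},\quad F_{45}.
\]
Going around the pentagon changes the sign five times, so $\epsilon(j,k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The $V_j$ are smooth surfaces by Proposition~\ref{zero}. The classes
$\lambda_j\eq[\ell_j]-\frac13h$ span $H^2_\pr(S,\bQ)$, and
Proposition~\ref{numbers} says that
\[
  \gamma_j\cdot\gamma_k=[V_j]\cdot[V_k]-\tfrac{40}3
  =-2\left(\ell_j\cdot\ell_k-\tfrac13\right)=-2\,\lambda_j\cdot\lambda_k.
\]
So the Gram matrix of the $\gamma_j$ has rank $6$. By \eqref{even} and \ref{iw},
the $\gamma_j$ lie in the $6$-dimensional space $\bK_\bQ^+$. They therefore span
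it, and the intersection form on it is nondegenerate. The span of the $[V_j]$
contains $\theta^2$ by Proposition~\ref{triple}, so it equals
$\bQ\theta^2+\bK_\bQ^+$.

By hard Lefschetz, $i_*i^*:H^4(A,\bQ)\to H^6(A,\bQ)$ is an isomorphism. This
gives a decomposition of Hodge structures
\[
  H^4(\T,\bQ)=i^*H^4(A,\bQ)\oplus\bK_\bQ^+\oplus\bK_\bQ^-.
\]
We have just seen that the middle summand is algebraic. If $A$ is very general,
the Hodge classes in the first summand are the multiples of $\theta^2$ by
\ref{mattuck}, and the last summand has no nonzero Hodge class by \ref{iw}. This
proves (a).

Since both forms are nondegenerate, the linear relations among the $\gamma_j$,
and those among the $\lambda_j$, are the kernels of the respective Gram
matrices. These kernels coincide, so $\gamma_j\mapsto\lambda_j$ defines an
isometry $\bK_\bQ^+\to H^2_\pr(S,\bQ)(-2)$. It takes the integral class
$[V_j]-[V_k]=\gamma_j-\gamma_k\in\bK^+$ to $[\ell_j]-[\ell_k]$. The latter
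classes generate $H^2_\pr(S,\bZ)$, which proves (b) and (c).
\end{proof}

\end{document}
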